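\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,a4wide,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Ldyn}{L^{\mathrm{dyn}}}
\newcommand{\Lsep}{L^{\mathrm{SSEP}}}

\begin{document}
\title[The scaling limit of dynamic SSEP]{The scaling limit of dynamic SSEP: Poisson--Dirichlet diffusions and a permanental current}
\author{Claude}
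\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the space-time scaling limit of Borodin's dynamic symmetric simple exclusion process with fixed dynamic parameter, for which only one-point asymptotics were known. The squared positions of the particles and holes converge to the self-similar Poisson--Dirichlet diffusion of index $1/2$. For the step initial condition, the squared current converges to the permanental process of a one-sided $3/2$-stable L\'evy process. Both limits come from rescaling a duality with the ordinary exclusion process.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to determine the long-time limit, as a process, of the dynamic symmetric simple exclusion process (dynamic SSEP). In this model, due to Borodin \cite{Bo}, the jump rates depend on the height function and on a dynamic parameter $\kappa>0$. At height $h$ they differ from the rates of SSEP by only $O(1/h)$, yet the large-scale behaviour is completely different. For the step initial condition Borodin proved that the current at time $L$ is of order $L^{1/4}$ instead of $L^{1/2}$. It obeys no law of large numbers: after rescaling, its square converges to a gamma random variable. Aggarwal \cite{Ag} found the same exponent and a gamma law in a dynamic partial exclusion process in discrete time.

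These are limit theorems at a single point of space-time, and they leave open what the limiting object is. Is the gamma variable fixed once and for all, or does it evolve, and by which law? Where are the particles, and how do they move? What happens for other initial conditions? As far as we know these questions have remained open, and not even a two-time limit has been obtained. The later asymptotic results \cite{CGM,KZ} concern dynamic ASEP in other regimes.

Our approach is taken from Wagenaar's work on dynamic inclusion processes \cite[Section 4]{Wa}. He passes to the limit in a duality between a dynamic process and its non-dynamic counterpart. The limiting duality function is a polynomial in a non-local transform of the configuration, and this identifies the transformed process as a known diffusion, the Brownian energy process. In the symmetric case his transform consists of the increments of the squared height function. We apply this idea to the duality of Borodin and Corwin \cite{BC}, see also \cite{GW}. Here too the squared height is the right variable. The difference is that our limit lives on the whole line and has infinitely many particles accumulating at the origin, where its generator is singular. We therefore sum the limiting duality functions and read off the transition kernel from the sum.

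Let us describe the answer. The particles to the right of the origin and the holes to its left, rescaled by $\sqrt L$, converge to a Markov process $X(t)$ of point configurations with an explicit branching transition kernel. This holds for all initial conditions that converge in a natural $\ell^2$ sense. The squares of the points of $X(t)$ evolve as the block sizes of the self-similar interval partition diffusion of \cite{FPRW1,FRSW} with parameters $(\frac12,\frac\kappa2)$. This is the unnormalized form of Petrov's Poisson--Dirichlet diffusion \cite{Pe}. We are not aware of an earlier link between these diffusions and dynamic exclusion. As $\delta\to0$, the number of points of $X(t)$ beyond $\delta$ is asymptotic to $\zeta(t)/\delta$, and this coefficient $\zeta(t)$ is Borodin's gamma variable. It does evolve, and for the step initial condition
\begin{equation}\label{eq:perm}
\E\exp\Big(-\sum_{i=1}^r a_i\zeta(t_i)\Big)=\det\big(\delta_{ij}+a_iK(t_i,t_j)\big)^{-\kappa},\qquad K(s,t)=\frac{\sqrt s-\sqrt{(s-t)^+}}{\sqrt\pi}.
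\end{equation}
Table \ref{tab:limits} summarizes the limits.

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Observable at time $tL$ & Order & Limit\\ \hline
Current through the origin & $L^{1/4}$ & $\sqrt{\zeta(t)}$\\ \hline
Height at site $\chi L^{1/4}$ & $L^{1/4}$ & $\sqrt{\chi^2+4\zeta(t)}$\\ \hline
Positions of particles and holes & $L^{1/2}$ & $X(t)$\\ \hline
\end{tabular}\vspace{0.1cm}
\caption{Scaling limits of dynamic SSEP.}\label{tab:limits}
\end{table}

\subsection{Outlook}
We expect the same limit for the partial exclusion processes of \cite{Ag,GW}, but we do not prove this. One may also ask whether changing the strength of the $1/h$ correction to the rates gives Poisson--Dirichlet diffusions of other indices. The duality used here does not cover such rates.

\subsection{Outline of the paper}
Section \ref{sec:results} defines dynamic SSEP and its limit and states the results. Section \ref{sec:duality} contains the duality with SSEP and the moment bounds that follow from it. In Section \ref{sec:limit} we rescale the duality and sum the limiting duality functions. Finite-dimensional distributions are treated in Section \ref{sec:fdd} and tightness in Section \ref{sec:tight}. Two Gaussian integrals are postponed to the appendix.

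\subsection{Preliminaries and notations}
We write $x^\pm=\max(\pm x,0)$, $\R^*=\R\setminus\{0\}$, and $[x]$ for the integer nearest to $x$. The scaling parameter $\ep=L^{-1/2}\le1$ tends to $0$ along a sequence, and constants $C$ do not depend on it. The gamma distribution with shape $a$ and rate $\rho$ is $\mathrm{Gamma}(a,\rho)$, and $\PD(\alpha,\theta)$ is the two-parameter Poisson--Dirichlet distribution \cite{PY}. A sequence of processes is $C$-tight if it is tight in the Skorokhod space and all its limit points are continuous.

Let $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, and let $P_u(x)$ be the heat kernel of the discrete Laplacian $\Delta f(x)=f(x+1)+f(x-1)-2f(x)$. With $\ell=\sqrt{1+u}$ we have the standard bounds
\begin{equation}\label{eq:heat}
P_u(x)\le C\ell^{-1}e^{-|x|/\ell},\qquad |\partial_uP_u(x)|\le C\ell^{-3}e^{-|x|/\ell}.
\end{equation}
They follow by shifting the contour by $\pm i/\ell$ in $P_u(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{i\vartheta x-2u(1-\cos\vartheta)}\dd\vartheta$.

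Let $\vec x(u)=(x_1(u)>\dots>x_m(u))$ be SSEP on $\Z$ with $m$ particles, started from $\vec x$. Each particle jumps to each empty neighbouring site at rate $1$, and the generator is denoted by $\Lsep$. Self-duality and Liggett's inequality \cite[Proposition VIII.1.7]{Li} give
\begin{equation}\label{eq:neg}
\PP(\text{all sites of $A$ are occupied at time }u)\le\prod_{y\in A}\sum_{j=1}^mP_u(y-x_j).
\end{equation}
We also use the invariance principle: if $\ep\vec x^{\,\ep}\to\vec x\in\R^m$, then $\ep\vec x^{\,\ep}(t/\ep^2)$ converges in law to the decreasing rearrangement of independent variables with densities $g_t(\cdot-x_k)$. Indeed, in the stirring construction each particle is a simple random walk, and the covariation of two of them is minus the time they spend as neighbours. By \eqref{eq:heat} and \eqref{eq:neg} this time has mean $O(\sqrt u)$ up to time $u$, so the martingale central limit theorem applies.

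\section{Dynamic SSEP and its limit}\label{sec:results}
\subsection{Definition}
Fix $\kappa>0$. A \emph{height function} is a function $h\colon\Z\to\R$ whose slopes
\[
\sigma(p)=h(p+\tfrac12)-h(p-\tfrac12),\qquad p\in\Z+\tfrac12,
\]
are all $\pm1$, and with $h(x)=|x|+\kappa$ for large $|x|$. Then $h(x)\ge|x|+\kappa$ everywhere. The \emph{step initial condition} is $h(x)=|x|+\kappa$. A site $x$ is a \emph{corner} if $h(x-1)=h(x+1)$. In that case we call the common value $H(x)$. Note that $H(x)\ge|x|+1+\kappa$.

\begin{definition}[Dynamic SSEP]
Dynamic SSEP is the Markov process $(h_u)_{u\ge0}$ on height functions in which, at each corner $x$, the value $h(x)$ jumps to $2H(x)-h(x)$ at rate $h(x)/H(x)$. Its generator is denoted by $\Ldyn$.
\end{definition}

\begin{remark}\label{rem:def}\leavevmode
\begin{itemize}
\item This is the process of \cite{Bo} with $h(x)=s_x-\lambda$ and $\kappa=-\lambda$. As $\kappa\to\infty$ all rates tend to $1$, which gives SSEP.
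\item All rates are at most $2$. Let $R(h)$ be the least integer $R\geq0$ with $h(x)=|x|+\kappa$ for $|x|\ge R$. It increases by one at a time, at rate at most $2$. So the process does not explode, and $\sup_{u\le t}R(h_u)$ has all moments. The observables below are polynomially bounded in $R(h)$, so Dynkin's formula applies to them.
\end{itemize}
\end{remark}

Regard slopes $-1$ as particles and slopes $+1$ as holes. The particles to the right of the origin and the holes to its left form the finite set
\[
X(h)=\{p\in\Z+\tfrac12:\ \sigma(p)=-\operatorname{sgn}p\},
\]
which determines $h$. The number $n(x)=\frac12(h(x)-|x|-\kappa)$ counts the points of $X(h)$ to the right of $x$ if $x\ge0$, and to the left of $x$ if $x\le0$. The \emph{current} is $J=n(0)$. Our non-local transform and its \emph{mass} are
\begin{equation}\label{eq:Z}
Z(x)=\frac{h(x)^2-(|x|+\kappa)^2}{4}=n(x)\big(n(x)+|x|+\kappa\big),\qquad M=2\sum_{x\in\Z}Z(x).
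\end{equation}
The set $X(h)$ has $2J$ points, and $2\sum_x|x|n(x)=\sum_{p\in X(h)}(p^2-\frac14)$. Hence
\begin{equation}\label{eq:mass}
M=\sum_{p\in X(h)}p^2-\frac J2+2\sum_xn(x)(n(x)+\kappa)\ \ge\sum_{p\in X(h)}p^2 .
\end{equation}
We write $Z_u$, $M_u$, $J_u$ for these quantities evaluated at $h_u$.

\subsection{The limit process}
Let $\cS$ be the set of multisets $X\subset\R^*$ with $\|X\|^2=\sum_{p\in X}p^2<\infty$. We view them as point measures on $\R^*$, with the vague topology. For $x\ne0$ put
\[
n_X(x)=\#\{p\in X:\ p/x>1\},\qquad \zeta(X)=\lim_{\delta\downarrow0}\delta\,n_X(\delta),
\]
the latter when the limit exists. For $t>0$ define the densities
\[
\nu_t(x)=\sqrt{\frac t\pi}\,\frac{e^{-x^2/4t}}{x^2},\qquad
r_t(p,x)=e^{-p^2/4t}\Big(1+\Big(\frac{px}{2t}-1\Big)e^{px/2t}\Big)\nu_t(x).
\]
By Lemma \ref{lem:laplace}, $r_t\ge0$ and $\int r_t(p,x)\dd x=1-e^{-p^2/4t}$.

\begin{definition}\label{def:Q}
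For $X\in\cS$ and $t>0$, let $Q_t(X,\cdot)$ be the law of the configuration $Y$ constructed as follows.
\begin{enumerate}
\item Independently for each $p\in X$, delete $p$ with probability $e^{-p^2/4t}$, and move it to $\mathrm dx$ with probability $r_t(p,x)\dd x$. Let $N$ be the number of surviving points.
\item Given these choices, sample $\Gamma\sim\mathrm{Gamma}(\kappa+N,1)$ and add a Poisson process of intensity $\Gamma\nu_t(x)\dd x$.
\end{enumerate}
\end{definition}

Here $N$ is a sum of independent Bernoulli variables with $\E N\le\|X\|^2/4t$, so it has all exponential moments. We have $\int x^2\nu_t(x)\dd x=2t$, and Lemma \ref{lem:laplace} gives $\int x^2r_t(p,x)\dd x=p^2-2t(1-e^{-p^2/4t})$. Together with the law of large numbers for the Poisson process, this shows that
\begin{equation}\label{eq:Ymass}
\E\|Y\|^2=\|X\|^2+2\kappa t,\qquad\zeta(Y)=\Gamma\sqrt{t/\pi}\quad\text{almost surely}.
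\end{equation}
In particular $Y\in\cS$.

\subsection{Main results}
For height functions $h^\ep$ and $X\in\cS$ we write $h^\ep\to X$ if
\[
\ep X(h^\ep)\to X\ \text{ vaguely on }\R^*\qquad\text{and}\qquad\ep^2M(h^\ep)\to\|X\|^2 .
\]
The step initial condition converges to $X=\emptyset$. Every $X\in\cS$ is such a limit. To see this, approximate its $k$ points of largest modulus by distinct lattice points, add at most $k$ points next to the origin to balance the two sides, and let $k$ grow slowly.

\begin{theorem}[Scaling limit]\label{thm:main}
The kernels $Q_t$ form a Markov semigroup on $\cS$. Start dynamic SSEP from $h^\ep$, where $h^\ep\to X$. Let $X(t)$ be the Markov process with semigroup $Q_t$ started from $X$, and put $\zeta(t)=\zeta(X(t))$. Then
\[
\big(\ep X(h_{t/\ep^2}),\ \ep^2M_{t/\ep^2},\ \ep J_{t/\ep^2}^2\big)_{t>0}\longrightarrow\big(X(t),\ \|X(t)\|^2,\ \zeta(t)\big)_{t>0}
\]
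in finite-dimensional distributions. Jointly with this, and in the same sense,
\[
\big(\sqrt\ep\,h_{t/\ep^2}([\chi/\sqrt\ep])\big)_{t>0,\,\chi\in\R}\longrightarrow\big(\sqrt{\chi^2+4\zeta(t)}\,\big)_{t>0,\,\chi\in\R}.
\]
\end{theorem}

The next two theorems identify the limits.

\begin{theorem}[Law of the current]\label{thm:current}
If $X=\emptyset$, then \eqref{eq:perm} holds for all $0<t_1<\dots<t_r$ and $a_1,\dots,a_r\ge0$.
\end{theorem}

Recall from \cite{FRSW} how the block sizes of the self-similar $(\alpha,\theta)$ interval partition evolution change over a time $y$. Put $\rho=1/(2y)$, and call a \emph{$\theta$-family} a $\PD(\alpha,\theta)$ sequence multiplied by an independent $\mathrm{Gamma}(\theta,\rho)$ variable. A block of size $b$ disappears with probability $e^{-b\rho}$. Otherwise it is replaced by an $\alpha$-family and one more block, whose size has Laplace transform
\begin{equation}\label{eq:block}
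\lambda\mapsto\Big(\frac{\rho+\lambda}\rho\Big)^{\alpha}\,\frac{e^{b\rho^2/(\rho+\lambda)}-1}{e^{b\rho}-1}.
\end{equation}
In addition one $\theta$-family immigrates. All these choices are independent.

\begin{theorem}[Poisson--Dirichlet diffusion]\label{thm:PD}
The multisets $\{p^2:p\in X(y/2)\}$, $y\ge0$, form a Markov process with the transitions just described, where $(\alpha,\theta)=(\frac12,\frac\kappa2)$. In particular, if $X=\emptyset$, then $\|X(t)\|^2\sim\mathrm{Gamma}(\frac\kappa2,\frac1{4t})$, and the ranked values of $p^2/\|X(t)\|^2$, $p\in X(t)$, are independent of it with law $\PD(\frac12,\frac\kappa2)$.
\end{theorem}

Finally, the convergence also holds on path space.

\begin{theorem}[Tightness]\label{thm:tight}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $h^\ep\to X$, the processes $\ep^2M_{t/\ep^2}$ and $\sum_{p\in X(h_{t/\ep^2})}\varphi(\ep p)$, for $\varphi\in C_c^\infty(\R^*)$, are $C$-tight.
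\item For the step initial condition, $\ep J_{t/\ep^2}^2$ is $C$-tight, and $\zeta$ has a version that is locally H\"older continuous of every order less than $\frac14$.
\end{enumerate}
Hence any finite number of these processes converge jointly, in the Skorokhod space on $[0,\infty)$, to continuous versions of their limits in Theorem \ref{thm:main}.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item For $r=1$, \eqref{eq:perm} is the gamma law of \cite{Bo}. For $r=2$ it gives
\[
\operatorname{Cov}(\zeta(s),\zeta(t))=\frac\kappa\pi\sqrt s\,\big(\sqrt t-\sqrt{t-s}\big),\qquad s\le t.
\]
\item Formula \eqref{eq:perm} says that $\zeta$ is a permanental process \cite{EK}. Its kernel $K$ is the Green function of a $3/2$-stable process without positive jumps, killed when it becomes negative. This agrees with the construction in \cite{FPRW1}, where the density of small blocks is a stable local time. Determinantal formulas for local times of one-sided L\'evy processes are given in \cite{LZ}. We derive \eqref{eq:perm} directly from the duality.
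\item By Theorem \ref{thm:PD} and \cite{FRSW}, $\|X(y/2)\|^2$ is a squared Bessel process of dimension $\kappa$. Dividing the squares by their sum and changing time gives Petrov's diffusion \cite{FPRW2}.
\item For the step initial condition, the probability that no particle lies beyond $x/\ep>0$ at time $t/\ep^2$ tends to $(1+\int_x^\infty\nu_t)^{-\kappa}$. Thus the leading particle is at distance of order $\sqrt L$, whereas in SSEP the order is $\sqrt{L\log L}$ \cite{Ar}.
\end{itemize}
\end{remark}

\section{Duality of dynamic SSEP with SSEP}\label{sec:duality}
\subsection{The duality function}
A flip at a corner $x$ changes $h(x)^2$ by $4H(x)(H(x)-h(x))$. Multiplying by the rate, we find at every site
\begin{equation}\label{eq:hsq}
\Ldyn h(x)^2=2h(x)\big(\sigma(x+\tfrac12)-\sigma(x-\tfrac12)\big)=\Delta(h^2)(x)-2 .
\end{equation}
Consequently
\begin{equation}\label{eq:LZ}
\Ldyn Z(x)=\Delta Z(x)+\kappa\one_{x=0},\qquad\Ldyn M=2\kappa .
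\end{equation}
For integers $x_1>\dots>x_m$ define
\begin{equation}\label{eq:D}
\begin{split}
D(\vec x,h)&=\prod_{k=1}^m\frac{h(x_k)^2-(x_k+\kappa+2k-2)^2}4\\
&=\prod_{k=1}^m\Big(Z(x_k)+\kappa x_k^--(k-1)(x_k+\kappa+k-1)\Big).
\end{split}
\end{equation}
The following result is the $q\to1$ case of the duality in \cite{BC}. We include a short proof.

\begin{proposition}\label{prop:duality}
We have $[\Ldyn D(\vec x,\cdot)](h)=[\Lsep D(\cdot,h)](\vec x)$. Consequently, if $h_0=h$, then $\E D(\vec x,h_u)=\E D(\vec x(u),h)$.
\end{proposition}
\begin{proof}
Put $y_k=x_k+c+2k-2$ and $F_k=\frac14(h(x_k)^2-y_k^2)$. We prove the identity for $\prod_kF_k$ and every $c$. Both sides are polynomials in $c$, so we may assume that no $F_k$ vanishes. Replacing $x_k$ by $x_k+1$ or by $x_k-1$ changes $F_k$ by
\[
F_k^+=\tfrac12\big(h(x_k)\sigma(x_k+\tfrac12)-y_k\big)\qquad\text{or}\qquad F_k^-=\tfrac12\big(y_k-h(x_k)\sigma(x_k-\tfrac12)\big),
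\]
and $\Ldyn F_k=F_k^++F_k^-$ by \eqref{eq:hsq}. A flip changes at most one factor, so $\Ldyn$ multiplies the product by $\sum_k(F_k^++F_k^-)/F_k$. The operator $\Lsep$ does the same, except that the terms $F_k^-/F_k$ and $F_{k+1}^+/F_{k+1}$ are missing when $x_{k+1}=x_k-1$. In that case, with $\sigma=\sigma(x_k-\frac12)$,
\[
\frac{F_{k+1}^+}{F_{k+1}}+\frac{F_k^-}{F_k}=\frac2{h(x_{k+1})\sigma+y_{k+1}}-\frac2{h(x_k)\sigma+y_k}=0,
\]
because $h(x_{k+1})\sigma=h(x_k)\sigma-1$ and $y_{k+1}=y_k+1$.

For the last claim run the two processes independently. Since $D$ is polynomially bounded in $\vec x$ and $R(h)$, Remark \ref{rem:def} allows us to differentiate $s\mapsto\E D(\vec x(u-s),h_s)$, and the derivative is zero.
\end{proof}

\subsection{Moment bounds}
The reflection $h(x)\mapsto h(-x)$ preserves the dynamics, so it is enough to estimate $Z(x)$ for $x\ge0$. For such $x$ we have $Z(x)=D((x),h)$.

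\begin{lemma}\label{lem:moments}
Let $m\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $x\ge0$ and $\vec x=(x+m-1,\dots,x+1,x)$, then $Z(x)^m\le2^mD(\vec x,h)+C_m(1+x)^{m-1}Z(x)$.
\item For the step initial condition, $\E Z_u(x)^m\le C_m(1+u)^{m/2}$ for all $x\in\Z$ and $u\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $k$-th factor of $D$ is $b_k\big(n(x_k)+x_k+\kappa+k-1\big)$, where $b_k=n(x_k)-k+1$. The $b_k$ are integers with $b_1\ge0$ and $b_{k+1}\ge b_k-1$. If one of them is negative, an earlier one is zero. Thus $D\ge0$. Next, $n(x_k)\ge n(x)-(m-k)$. So if $n(x)\ge2m$, every factor is at least $Z(x)/2$. If $n(x)<2m$, then $Z(x)\le C_m(1+x)$. The claim follows in both cases.

(ii) Let $x\ge0$ and let $h_0$ be the step initial condition. Then $D(\vec y,h_0)=0$ if $y_1\ge0$, and otherwise
\[
D(\vec y,h_0)=\prod_k(\kappa+k-1)(|y_k|-k+1)\le C_m\prod_ky_k^-.
\]
In the stirring construction the dual particles are simple random walks started in $[0,\infty)$. So Proposition \ref{prop:duality} and H\"older's inequality give $\E D(\vec x,h_u)\le C_m\ell^m$, where $\ell=\sqrt{1+u}$. By \eqref{eq:LZ} and \eqref{eq:heat}, $\E Z_u(x)=\kappa\int_0^uP_s(x)\dd s\le C\ell e^{-x/\ell}$. Now apply (i).
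\end{proof}

\section{The limit of the duality}\label{sec:limit}
\subsection{The limiting duality function}
For $X\in\cS$ and nonzero real numbers $x_1>\dots>x_m$ let
\[
\cD(\vec x,X)=\prod_{k=1}^m\Big(|x_k|\,n_X(x_k)+\kappa x_k^--(k-1)x_k\Big).
\]
We extend $\cD(\cdot,X)$ to a symmetric function, defined almost everywhere on $\R^m$. Note that $\int|x|n_X(x)\dd x=\frac12\|X\|^2$.

\begin{lemma}\label{lem:L1}
Let $h^\ep\to X$, and evaluate $Z$ and $n$ at $h^\ep$. Then $\ep Z([x/\ep])\to|x|n_X(x)$ in $L^1(\R)$, and $n([x/\ep])\to n_X(x)$ for every $x\notin X\cup\{0\}$.
\end{lemma}
\begin{proof}
Put $v(x)=|x|n_X(x)$, $v_\ep(x)=\ep|[x/\ep]|\,n([x/\ep])$ and $z_\ep(x)=\ep Z([x/\ep])$, so that $v_\ep\le z_\ep$. Vague convergence gives $\liminf v_\ep\ge v$ on $\R^*$. Hence $\int(v-v_\ep)^+\to0$ by dominated convergence. Moreover $\int z_\ep=\frac12\ep^2M\to\int v$. It follows that both $v_\ep$ and $z_\ep$ tend to $v$ in $L^1$. The second claim follows because $n$ is monotone on each half-line.
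\end{proof}

\begin{proposition}\label{prop:limitdual}
Start dynamic SSEP from $h^\ep$, where $h^\ep\to X$, and let $t>0$. If $x_1^\ep>\dots>x_m^\ep$ are integers with $\ep\vec x^{\,\ep}\to\vec x\in\R^m$, then
\[
\ep^m\,\E D(\vec x^{\,\ep},h_{t/\ep^2})\longrightarrow U_t(\vec x):=\int_{\R^m}\cD(\vec y,X)\prod_{k=1}^mg_t(y_k-x_k)\dd\vec y .
\]
The function $U_t$ is continuous, and the convergence is uniform as long as $\ep\vec x^{\,\ep}$ stays bounded.
\end{proposition}
\begin{proof}
On the chamber $\{y_1>\dots>y_m\}$ consider the weight $\omega(\vec y)=\prod_ke^{-|y_k|/\sqrt{1+t}}$. Let $D_\ep(\vec y)=\ep^mD([\vec y/\ep],h^\ep)$ if the integers $[y_k/\ep]$ are distinct, and $D_\ep(\vec y)=0$ otherwise. By Lemma \ref{lem:L1}, each factor in the second line of \eqref{eq:D}, multiplied by $\ep$, converges in the weighted $L^1$ space of its own variable. Hence $D_\ep\to\cD(\cdot,X)$ in $L^1(\omega)$.

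By Proposition \ref{prop:duality}, $\ep^m\E D(\vec x^{\,\ep},h_{t/\ep^2})=\int q_\ep D_\ep$, where $q_\ep(\vec y)=\ep^{-m}\PP(\vec x^{\,\ep}(t/\ep^2)=[\vec y/\ep])$. By \eqref{eq:heat} and \eqref{eq:neg} we have $q_\ep\le C\omega$, so we may replace $D_\ep$ by $\cD(\cdot,X)$. The same bound lets us approximate $\cD(\cdot,X)$ in $L^1(\omega)$ by continuous functions of compact support, and the invariance principle then gives the limit. Continuity of $U_t$ follows from dominated convergence. Uniformity holds because the sequence $\vec x^{\,\ep}$ was arbitrary.
\end{proof}

\subsection{Summing the duality functions}
For a Schwartz function $f$ put
\[
\cD_m[f](X)=\int_{x_1>\dots>x_m}\cD(\vec x,X)\prod_{k=1}^mf(x_k)\dd\vec x,\qquad\cD_0[f]=1,
\]
and
\begin{equation}\label{eq:phi}
\varphi(p)=\int_{-\infty}^pxf(x)\dd x,\qquad\varphi_t(p)=\int_{-\infty}^px\,(g_t*f)(x)\dd x .
\end{equation}
Every $\varphi\in C_c^\infty(\R^*)$ arises in this way, with $f(x)=\varphi'(x)/x$. For a function $W$ with $W(0)>0$ and $W(p)-W(0)=O(p^2)$ define
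\[
\Phi_W(X)=W(0)^{-\kappa}\prod_{p\in X}\frac{W(p)}{W(0)} .
\]
The product converges for every $X\in\cS$.

\begin{proposition}\label{prop:gen}
For $X\in\cS$ and small $|z|$ we have $\sum_{m\ge0}z^m\cD_m[f](X)=\Phi_{1+z\varphi}(X)$.
\end{proposition}
\begin{proof}
Let $\mu(x)=n_X(x)$ for $x>0$ and $\mu(x)=-n_X(x)-\kappa$ for $x<0$. Then $\mu\varphi'$ is integrable, and
\[
\cD_m[f](X)=\int_{x_1>\dots>x_m}\prod_{k=1}^m\varphi'(x_k)\big(\mu(x_k)-k+1\big)\dd\vec x .
\]
Put $W=1+z\varphi$ and
\[
A_j(y)=\exp\int_{-\infty}^y(\mu(x)-j)\frac{W'(x)}{W(x)}\dd x .
\]
This is analytic in $z$ and bounded in $y$ for $|z|\sup|\varphi|<\frac12$. Since $W(-\infty)=1$, we have $A_{j+1}=A_j/W$. Therefore
\[
A_j(y)=1+z\int_{-\infty}^y\varphi'(x)(\mu(x)-j)A_{j+1}(x)\dd x .
\]
Iterating this shows that the $m$-th Taylor coefficient of $A_0(\infty)$ is $\cD_m[f](X)$. On the other hand, Fubini's theorem gives
\[
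\log A_0(\infty)=-\kappa\log W(0)+\sum_{p\in X}\big(\log W(p)-\log W(0)\big).\qedhere
\]
\end{proof}

\subsection{Duality for the limit process}
We now show that $Q_t$ acts on the functions $\Phi_W$ by the heat flow of $f$. To include $\zeta$ we need the functions
\[
\psi_t(p)=\sqrt{t/\pi}\,e^{-p^2/4t}=-\int_{-\infty}^pxg_t(x)\dd x .
\]

\begin{proposition}\label{prop:Qdual}
Let $Y\sim Q_t(X,\cdot)$, let $\varphi,\varphi_t$ be as in \eqref{eq:phi}, and put $W=1+\varphi$. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $a\ge0$ and $0<W\le W(0)$, or
\item $a=0$, $\varphi\in C_c^\infty(\R^*)$, $|\varphi|<1$ and $\int|\varphi|\nu_t<1$.
\end{enumerate}
Then
\[
\E\big[e^{-a\zeta(Y)}\Phi_W(Y)\big]=\Phi_{\widetilde W}(X),\qquad\widetilde W=1+\varphi_t+aW(0)\psi_t .
\]
In case (ii) we also have $\E\prod_{p\in Y}(1+|\varphi(p)|)<\infty$.
\end{proposition}
\begin{proof}
Put $w=W/W(0)$ and $I=a\sqrt{t/\pi}+\int(1-w)\nu_t$. Condition on $\Gamma$ and on the first step of Definition \ref{def:Q}. By \eqref{eq:Ymass}, the factor $e^{-a\zeta(Y)}$ and the Poisson points together contribute $e^{-\Gamma I}$. Averaging over $\Gamma$ gives $(1+I)^{-\kappa-N}$. Hence
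\[
\E\big[e^{-a\zeta(Y)}\Phi_W(Y)\big]=\big(W(0)(1+I)\big)^{-\kappa}\prod_{p\in X}\Big(e^{-p^2/4t}+\frac{\int r_t(p,x)w(x)\dd x}{1+I}\Big).
\]
The same computation with $w=1+|\varphi|$ proves the last claim, as $N$ has all exponential moments. By Lemma \ref{lem:parts},
\[
1+\varphi_t(p)=W(0)+\int\big(r_t(p,x)-e^{-p^2/4t}\nu_t(x)\big)\big(W(x)-W(0)\big)\dd x .
\]
Since $\int r_t(p,x)\dd x=1-e^{-p^2/4t}$, this gives
\[
\widetilde W(p)=W(0)\Big(e^{-p^2/4t}(1+I)+\int r_t(p,x)w(x)\dd x\Big).
\]
In particular $\widetilde W(0)=W(0)(1+I)$, and the proposition follows.
\end{proof}

\section{Finite-dimensional distributions}\label{sec:fdd}
\subsection{Convergence}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We proceed in four steps. In steps 1, 2 and 4 we fix $t>0$, evaluate $Z,n,M,J$ at $h=h_{t/\ep^2}$, and put $Y^\ep=\ep X(h)$. Let $Y\sim Q_t(X,\cdot)$. Lemma \ref{lem:moments}(i), Proposition \ref{prop:limitdual} and reflection give, for all $m$ and $R$,
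\begin{equation}\label{eq:bounded}
\limsup_{\ep\to0}\ \sup_{|x|\le R/\ep}\E(\ep Z(x))^m<\infty .
\end{equation}

\emph{Step 1: the points at one time.} Let $N_\delta$ be the number of points of $Y^\ep$ outside $[-\delta,\delta]$. Since $|x|n(x)\le Z(x)$, \eqref{eq:bounded} shows that each moment of $N_\delta$ stays bounded as $\ep\to0$. So $(Y^\ep)$ is tight for the vague topology. Let $Y'$ be a subsequential limit.

Take $\varphi\in C_c^\infty(\R^*)$ vanishing on $[-2\delta,2\delta]$, and let $f(x)=\varphi'(x)/x$. Since $\varphi(0)=0$, Proposition \ref{prop:gen} says that $\cD_m[f](Y^\ep)$ is the $m$-th elementary symmetric function of the numbers $\varphi(p)$, $p\in Y^\ep$. This is a vaguely continuous function, bounded by $CN_\delta^m$. So its mean tends to $\E\cD_m[f](Y')$ along the subsequence.

On the support of $f$ we have $n_{Y^\ep}(x)=n([x/\ep])$ almost everywhere, for small $\ep$. By \eqref{eq:Z} and \eqref{eq:D}, it follows that
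\[
\big|\cD(\vec x,Y^\ep)-\ep^mD([\vec x/\ep],h)\big|\le C\ep(1+N_\delta)^{2m}
\]
for almost all $x_1>\dots>x_m$ in this support such that the $[x_k/\ep]$ are distinct. The remaining $\vec x$ form a set of measure $O(\ep)$. Therefore Proposition \ref{prop:limitdual} gives
\[
\E\cD_m[f](Y')=\int_{x_1>\dots>x_m}U_t(\vec x)\prod_kf(x_k)\dd\vec x=\cD_m[g_t*f](X).
\]
Apply Propositions \ref{prop:gen} and \ref{prop:Qdual}(ii) to $z\varphi$ and compare Taylor coefficients in $z$. This shows that the right-hand side equals $\E\cD_m[f](Y)$.

Now let $\eta\in C_c^\infty(\R^*)$ and $\varphi=e^{s\eta}-1$. For small $|s|$, the function $|\varphi|$ is dominated by a fixed nonnegative function satisfying (ii) of Proposition \ref{prop:Qdual}. The identities just proved apply to that function too, so we may sum over $m$ to obtain
\[
\E\exp\Big(s\sum_{p\in Y'}\eta(p)\Big)=\E\exp\Big(s\sum_{p\in Y}\eta(p)\Big)<\infty .
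\]
Thus all smooth linear statistics of $Y'$ and $Y$ have the same law, and $Y^\ep\to Y$ in law.

\emph{Step 2: the mass.} By \eqref{eq:LZ} and \eqref{eq:Ymass}, $\E\ep^2M=\ep^2M(h^\ep)+2\kappa t\to\E\|Y\|^2$. Let $(Y,\mathsf m)$ be a subsequential limit of $(Y^\ep,\ep^2M)$. By \eqref{eq:mass} and lower semicontinuity, $\mathsf m\ge\|Y\|^2$. By Fatou's lemma, $\E\mathsf m\le\E\|Y\|^2$. Hence $\mathsf m=\|Y\|^2$ almost surely.

\emph{Step 3: several times.} Let $0<t_1<\dots<t_r$. We claim that the pairs $(\ep X(h_{t_i/\ep^2}),\ep^2M_{t_i/\ep^2})$ converge jointly to $(X_i,\|X_i\|^2)$, where $X_0=X,X_1,\dots,X_r$ is the Markov chain with kernels $Q_{t_i-t_{i-1}}$ and $t_0=0$. We use induction on $r$, for all convergent initial conditions at once. By steps 1 and 2 and Skorokhod's representation, we may assume that $h_{t_1/\ep^2}\to X_1$ almost surely, in the sense of Section \ref{sec:results}. The claim then follows from the Markov property at time $t_1/\ep^2$, the induction hypothesis and bounded convergence. Every $X\in\cS$ is a limit of height functions, so comparing $r=1$ with $r=2$ proves the semigroup property.

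\emph{Step 4: the current and the height.} For $x>y\ge0$ we have
\[
D((x,y),h)=Z(x)\big(Z(y)-y-\kappa-1\big),\qquad|Z(y+1)-Z(y)|\le\sqrt{Z(y)}+y+\kappa .
\]
Let $0<\delta\le1$ and $b=[\delta/\ep]$. With \eqref{eq:bounded} these relations show that, for $0\le y\le x\le b$ and small $\ep$,
\[
\ep^2\,\E\big|Z(x)Z(y)-D\big((\max(x,y+1),y),h\big)\big|\le C(\delta+\sqrt\ep),
\]
where $C$ does not depend on $\delta$. Take integers $c_\ep\ge0$ with $\ep c_\ep\to0$. Expanding the square and using Proposition \ref{prop:limitdual}, we get
\begin{equation}\label{eq:L2}
\limsup_{\ep\to0}\ep^2\,\E\big(Z(b)-Z(c_\ep)\big)^2\le U_t(\delta,\delta)-2U_t(\delta,0)+U_t(0,0)+C\delta .
\end{equation}
The right-hand side tends to $0$ with $\delta$.

Almost surely $\delta\notin X(t)$. So by Lemma \ref{lem:L1}, $\ep Z(b)=\ep n(b)(n(b)+b+\kappa)$ converges to $\delta n_{X(t)}(\delta)$. This holds simultaneously for $t=t_1,\dots,t_r$, jointly with the variables of step 3. As $\delta\to0$ the limit tends to $\zeta(t)$. By \eqref{eq:L2} with $c_\ep=0$ and \cite[Theorem 3.2]{Bi}, the variables $\ep Z(0)=\ep J(J+\kappa)$ converge jointly to $\zeta(t)$. Hence so do the variables $\ep J^2$.

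Finally, \eqref{eq:L2} implies that $\ep(Z(c_\ep)-Z(0))\to0$ in $L^2$. By reflection the same holds for $c_\ep\le0$. Take $c_\ep=[\chi/\sqrt\ep]$ and use $h(x)^2=4Z(x)+(|x|+\kappa)^2$ to get the limit of the height.
\end{proof}

\subsection{Identification of the limits}
\begin{proof}[Proof of Theorem \ref{thm:current}]
If $\varphi=\psi_s$, then $f=-g_s$ and $\varphi_t=\psi_{s+t}$. Any $W=1+\sum_ic_i\psi_{s_i}$ with $c_i\ge0$ satisfies $0<W\le W(0)$. So we can apply Proposition \ref{prop:Qdual}(i) at the times $t_r,t_{r-1},\dots,t_1$ in turn, starting from $W=1$. For every initial state $X$ this gives
\[
\E\exp\Big(-\sum_ia_i\zeta(t_i)\Big)=\Phi_W(X),\qquad W=1+\sum_ia_iu_i\psi_{t_i},\qquad u_j=1+\sum_{i>j}a_iu_i\sqrt{\frac{t_i-t_j}\pi}.
\]
Let $A=\operatorname{diag}(a_i)$, $v_i=\sqrt{t_i/\pi}$ and $B_{ij}=\sqrt{(t_i-t_j)^+/\pi}$. Then $u^T=\one^T(\mathrm{Id}-AB)^{-1}$, and the matrix $K(t_i,t_j)$ equals $v\one^T-B$. Since $AB$ is strictly triangular,
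\[
\det(\mathrm{Id}-AB+Av\one^T)=1+u^TAv=W(0).
\]
It remains to note that $\Phi_W(\emptyset)=W(0)^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PD}]
Let $t=y/2$, so that $\rho=1/(4t)$. The image of $\nu_t(x)\dd x$ under $x\mapsto s=\rho x^2$ is
\[
\frac\alpha{\Gamma(1-\alpha)}s^{-1-\alpha}e^{-s}\dd s,\qquad\alpha=\tfrac12 .
\]
Consider a Poisson process whose intensity is this measure times an independent $\mathrm{Gamma}(\theta/\alpha,1)$ variable. By \cite[Proposition 21]{PY}, its ranked points form a $\PD(\alpha,\theta)$ sequence multiplied by an independent $\mathrm{Gamma}(\theta,1)$ variable.

In Definition \ref{def:Q}, write $\Gamma$ as an independent sum of a $\mathrm{Gamma}(\kappa,1)$ variable and one $\mathrm{Gamma}(1,1)$ variable for each survivor. The squares of the Poisson points then split into a $\frac\kappa2$-family and one $\frac12$-family for each survivor. A point $p$ with $b=p^2$ is deleted with probability $e^{-b\rho}$. If it survives, its new square has Laplace transform \eqref{eq:block} by Lemma \ref{lem:laplace}. This description does not involve the signs of the points, so the squares form a Markov process.
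\end{proof}

\section{Tightness}\label{sec:tight}
A flip at a corner $x$ changes $Z(x)$ by $\pm H(x)$. Put $V(x)=H(x)^2$ if $x$ is a corner and $V(x)=0$ otherwise. Although $V(x)$ can be much larger than $Z(x)$, it is controlled by $Z$ on average.

\begin{lemma}\label{lem:V}
For $\frac12\le\ell\le\infty$ we have $\sum_xe^{-|x|/\ell}V(x)\le C\big(1+\sum_xe^{-|x|/\ell}Z(x)\big)$, where $C$ depends only on $\kappa$.
\end{lemma}
\begin{proof}
A corner $x\ne0$ is adjacent to a point of $X(h)$, and $H(x)\le h(x)+1$. So by \eqref{eq:Z},
\[
V(x)\le C\Big(Z(x)+\one_{x=0}+\sum_{p\in X(h),\,|p-x|=1/2}p^2\Big).
\]
For a half-integer $p>0$ we have $p^2e^{-p/\ell}\le C\sum_{0\le y<p}(y+1)e^{-y/\ell}$. Summing over the positive points of $X(h)$ gives at most $C\sum_{y\ge0}(y+1)n(y)e^{-y/\ell}$, and $(y+1)n(y)\le Z(y)$. The negative points are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
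Fix $T\ge1$.

(i) By \eqref{eq:LZ}, $\ep^2M_{t/\ep^2}-2\kappa t$ is a martingale. By Doob's inequality the supremum of $\ep^2M_{t/\ep^2}$ over $t\le T$ is tight. So we may stop all processes when $\ep^2M$ first exceeds a large constant. We show that each stopped process is a semimartingale whose drift and predictable quadratic variation are Lipschitz in $t$, uniformly in $\ep$, and whose jumps are $O(\ep)$. This implies $C$-tightness \cite[VI.3.26 and VI.4.13]{JS}.

For the mass these properties follow from $\sum_xV(x)\le C(1+M)$, which is Lemma \ref{lem:V} with $\ell=\infty$. Next let $\varphi\in C_c^\infty(\R^*)$ vanish on $[-2\delta,2\delta]$. For $|x|\ge\delta/\ep$, a flip at $x$ moves a point of $X(h)$ across $x$, and its rate is $1\pm1/H(x)=1+O(\ep)$. If these rates were exactly $1$, the drift of $\sum_p\varphi(\ep p)$ would be the sum of the second differences of $\varphi(\ep\,\cdot)$ over the points. Hence, per unit of unscaled time, the drift and the quadratic variation are at most $C\ep^2\#\{p\in X(h):|\ep p|\ge\delta\}$. By \eqref{eq:mass} this number of points is at most $\ep^2M/\delta^2$, as required.

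(ii) Let $\mathcal M_u(x)$ be the martingale part of $Z_u(x)$. Martingales at different sites have no common jumps. By \eqref{eq:LZ},
\[
Z_t(0)=\kappa\int_0^tP_u(0)\dd u+\sum_x\int_0^tP_{t-u}(x)\dd\mathcal M_u(x).
\]
Put $\Lambda=T/\ep^2$, and take $0\le s<t\le\Lambda$ with $\tau=t-s\ge1$. We claim that for every integer $m\ge1$,
\begin{equation}\label{eq:incr}
\E|Z_t(0)-Z_s(0)|^{2m}\le C_m(\Lambda\tau)^{m/2}.
\end{equation}
The deterministic part of the increment is $O(\sqrt\tau)$, which suffices since $\tau\le\Lambda$. With $s'=(s-\tau)^+$, the rest is a sum of three terms $\mathcal I=\sum_x\int k_u(x)\dd\mathcal M_u(x)$. Their kernels are $P_{t-u}$ on $[s',t]$, $-P_{s-u}$ on $[s',s]$, and $P_{t-u}-P_{s-u}$ on $[0,s']$. By \eqref{eq:heat}, each of them satisfies
\begin{equation}\label{eq:kernel}
|k_u(x)|\le C\beta_ue^{-|x|/\ell_u},\qquad\ell_u\ge1,\qquad\beta_u\ell_u\le1,\qquad\int\beta_u^2\ell_u\dd u\le C\sqrt\tau .
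\end{equation}
For the first two kernels take $\ell_u=\sqrt{1+t-u}$ and $\ell_u=\sqrt{1+s-u}$ respectively, with $\beta_u=1/\ell_u$. For the third, where $s-u\ge\tau$, take $\ell_u=\sqrt{1+2(s-u)}$ and $\beta_u=\tau\ell_u^{-3}$.

The Burkholder--Rosenthal inequality bounds the $2m$-th moment of a martingale by the $m$-th moment of its predictable quadratic variation and the expected sum of the $2m$-th powers of its jumps. As all rates are at most $2$, it gives
\[
\E\mathcal I^{2m}\le C\,\E\Big(\int\sum_xk_u(x)^2V_u(x)\dd u\Big)^m+C\,\E\int\sum_xk_u(x)^{2m}V_u(x)^m\dd u .
\]
By Lemmas \ref{lem:V} and \ref{lem:moments}(ii), the $L^m$ norm of $\sum_xk_u(x)^2V_u(x)$ is at most $C\beta_u^2\ell_u\sqrt\Lambda$. So the first term is at most $C(\Lambda\tau)^{m/2}$. For the second term, note that $V(x)^m\le CZ(x)^m+C(1+x^2)^{m-1}V(x)$, and that $(1+x^2)k_u(x)^2\le C$ by \eqref{eq:kernel}. Therefore
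\[
k_u(x)^{2m}V_u(x)^m\le Ck_u(x)^2\big(Z_u(x)^m+V_u(x)\big),
\]
and the second term is at most $C\Lambda^{m/2}\sqrt\tau$. This proves \eqref{eq:incr}.

Interpolate $t\mapsto\ep Z_{t/\ep^2}(0)$ linearly between the times in $\ep^2\Z$. By \eqref{eq:incr}, its increment over a time interval of length $\vartheta$ has $2m$-th moment at most $C\vartheta^{m/2}$. By Kolmogorov's criterion the interpolated processes are tight, and their limits are H\"older continuous of every order less than $\frac14$. During one unit of unscaled time the change of $J$ is dominated by a Poisson variable of mean $2$. The maximum of $O(\ep^{-2})$ such variables is $O(\log(1/\ep))$ in probability, which is negligible for $\sqrt\ep J$. Since $Z(0)=J(J+\kappa)$, this proves (ii). The last statement of the theorem follows from Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Two Gaussian integrals}
\begin{lemma}\label{lem:laplace}
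We have $r_t\ge0$. With $\rho=1/(4t)$ and $\lambda\ge0$,
\[
\int_\R r_t(p,x)e^{-\lambda x^2}\dd x=e^{-\rho p^2}\Big(\frac{\rho+\lambda}\rho\Big)^{1/2}\Big(e^{\rho^2p^2/(\rho+\lambda)}-1\Big).
\]
\end{lemma}
\begin{proof}
Put $u=2\rho px$. Then $1+(u-1)e^u=\int_0^uve^v\dd v\ge0$, and the even part of this function is $\sum_{k\ge1}(2k-1)u^{2k}/(2k)!$. Since $\nu_t(x)=e^{-\rho x^2}/(2\sqrt{\pi\rho}\,x^2)$, the integral equals
\[
\frac{e^{-\rho p^2}}{2\sqrt{\pi\rho}}\sum_{k\ge1}\frac{(2k-1)(2\rho p)^{2k}}{(2k)!}\,\Gamma(k-\tfrac12)\,(\rho+\lambda)^{\frac12-k}.
\]
Now use $(2k-1)\Gamma(k-\frac12)=2\sqrt\pi\,(2k)!/(4^kk!)$.
\end{proof}

\begin{lemma}\label{lem:parts}
For $\varphi$ and $\varphi_t$ as in \eqref{eq:phi},
\[
\varphi_t(p)=\varphi(0)+\int_\R\big(r_t(p,x)-e^{-p^2/4t}\nu_t(x)\big)\big(\varphi(x)-\varphi(0)\big)\dd x .
\]
\end{lemma}
\begin{proof}
Let $G(y)=\int_{-\infty}^yg_t$. Then $\int_{-\infty}^py\,g_t(y-x)\dd y=xG(p-x)-2tg_t(p-x)$. Hence
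\[
\varphi_t(p)=\int_\R\varphi'(x)S(x)\dd x,\qquad S(x)=G(p-x)-\frac{2t}xg_t(p-x).
\]
Integrate by parts on each half-line, using the primitive $\varphi-\varphi(0)$. It is $O(x^2)$ at the origin, so there is no boundary term there. Since $S(-\infty)=1$, $S(+\infty)=0$ and $\varphi(-\infty)=0$, the boundary terms at infinity add up to $\varphi(0)$. Finally,
\[
-S'(x)=g_t(p-x)\frac{px-2t}{x^2}=r_t(p,x)-e^{-p^2/4t}\nu_t(x).\qedhere
\]
\end{proof}

\end{document}
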